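# A Short Proof of Rapid Mixing for Colorings of Random Graphs up to the Tree Uniqueness Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the single-site Glauber dynamics on proper $q$-colorings of $\mathcal G(n,d/n)$. Li and Yang, and independently Schiller, recently showed that with high probability it mixes in polynomial time when $q\ge(1+\eta)d$ and $d$ is large. We give a short proof of this theorem, valid for all $q\ge d+2d^{3/4}$.

The proof has three steps. First, we surround the high-degree vertices by a buffer and show that its effect on the colors available outside has small variance. Second, we average the buffer out. By Pythagoras' theorem, this variance is all that the averaging costs in the Bochner inequality for bounded-degree graphs. Finally, we use canonical paths inside the buffer. Apart from textbook facts, we quote only a standard spectral bound for sparse random graphs.

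## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, let $\Omega$ be its set of proper colorings with colors $[q]=\{1,\dots,q\}$, and let $\mu$ be uniform on $\Omega$. The *Glauber dynamics* $P_{\rm GD}$ picks a uniform vertex and gives it a uniform color among those that its neighbors do not use. Its mixing time $t_{\rm mix}(\varepsilon)$ is the number of steps needed, from the worst start, to come within total variation distance $\varepsilon$ of $\mu$.

We take $G\sim\mathcal G(n,d/n)$ with $d$ fixed. The graph looks locally like a tree with branching rate $d$, so the uniqueness threshold for regular trees [Jon02] suggests that about $d$ colors should suffice. The obstacle is that some degrees grow with $n$, and such vertices may have no alternative color at all.

Mossel and Sly [MS10] proved polynomial mixing with a number of colors depending only on $d$. Efthymiou [Eft14] made the dependence linear, and Efthymiou, Hayes, Štefankovič, and Vigoda [EHSV18] reached $(1.7632\ldots+o_d(1))d$. A different sampler, with error $n^{-\Omega(1)}$, was known to work with $(1+\eta)d$ colors [Eft16].

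Two proofs now give polynomial mixing for $q\ge(1+\eta)d$. Li and Yang [LY26] lift the tree estimates of [CLMM26] to logarithmic coupling independence, using messages on marked Galton–Watson trees, and then apply entropy factorization. Schiller [Sch26] obtains the stronger range $q\ge d+d^{1/2+\epsilon}$, with mixing time $n^{2+o_d(1)}$ for $q=O(d)$. He extends a Bochner inequality of Haqi [Haq26] to block dynamics through gradients at block boundaries and a block elimination lemma. He then returns to single-site updates through a recursive separator decomposition and a coupling.

On random regular graphs, Haqi's inequality alone gives rapid mixing in a few lines. This suggests a question.

> *Can that inequality be used unchanged on $\mathcal G(n,d/n)$?*

We show that it can.

**Theorem 1.1.** *There is an absolute constant $d_0$ such that the following holds for each fixed $d\ge d_0$. With probability $1-o_n(1)$ over $G\sim\mathcal G(n,d/n)$, for every integer $q\ge d+2d^{3/4}$ the graph $G$ is $q$-colorable and*
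$$t_{\rm mix}(\varepsilon)\le n^{2d\ln q}\bigl(1+\ln(1/\varepsilon)\bigr)\qquad\text{for all }\varepsilon\in(0,1).$$

Since $(1+\eta)d\ge d+2d^{3/4}$ for $d\ge(2/\eta)^4$, this contains the main theorem of [LY26].

### 1.1 Proof overview

**First step: a buffer with small variance.** We give each high-degree vertex an integer weight proportional to its degree. The buffer $W$ is the union of all connected sets whose weight exceeds their size, and $U=V\setminus W$. For $v\in U$ and $c\in[q]$, let $F_{v,c}$ indicate that no neighbor of $v$ in $W$ has color $c$. Write $\mu^\tau$ for $\mu$ conditioned on a coloring $\tau$ of $U$.

**Theorem 1.2 (Variance bound).** *For $d\ge d_0$, with probability $1-o_n(1)$, the following holds for every $q\ge d+2d^{3/4}$, every coloring $\tau$ of $U$ that extends to $G$, and all real numbers $y_{v,c}$:*
$$\operatorname{Var}_{\mu^\tau}\Bigl(\sum_{v\in U,\,c\in[q]}y_{v,c}F_{v,c}\Bigr)\le d^{2/3}\sum_{v\in U,\,c\in[q]}y_{v,c}^2 .$$

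Each component of $G[W]$ has at most one cycle, and we prove the theorem by revealing its colors one at a time.

**Second step: the Bochner inequality for the marginal.** Let $\mathcal L_U$ perform each legal recoloring in $U$ at rate one, and let $\Pi$ average over the colors in $W$. Then $\Pi\mathcal L_U$ generates a chain on the colorings of $U$. To bound its spectral gap we need a lower bound on
$$\|\Pi\mathcal L_Uf\|^2=\|\mathcal L_Uf\|^2-\mathbb E_\tau\operatorname{Var}_{\mu^\tau}(\mathcal L_Uf).$$
Haqi's inequality handles the first term on the right. When $f$ depends only on the colors in $U$, the function $\mathcal L_Uf$ is a linear combination of the $F_{v,c}$ once $\tau$ is fixed. So Theorem 1.2 handles the second term.

**Final step: canonical paths in the buffer.** Depth-first search orders $W$ so that every initial segment is cut off by $O_d(\ln n)$ vertices. Canonical paths along this order give a polynomial Poincaré inequality inside $W$. The law of total variance combines the two inequalities.

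### 1.2 Discussion

**Relation to earlier proofs.** The closest work is [Sch26]. It already combines Haqi's inequality, a least-eigenvalue bound, and decay of correlations through tree-like buffers. Weighted buffers go back to [Eft14, EHSV18]. Passing to the marginal outside a buffer follows [LY26], which builds on [BGGS24]. The discrete Bochner method is from [BCDP06]; see [GJM+26, CL26] for recent uses.

The main new point is the second step. It replaces the Bochner calculus for blocks by one orthogonal projection. Weighting connected sets by integers also shortens the construction of the buffer, and one canonical-path count replaces the separator recursion. We use no spatial mixing theorem, spectral independence, entropy factorization, or branching process.

**Fewer colors and faster mixing.** We aim only at a short proof, and both our color range and our exponent are weaker than those of [Sch26]. For sampling with fewer colors, down to non-reconstruction, see [GZ26].

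### 1.3 Organization of this paper

Section 2 fixes notation. Section 3 proves three properties of the random graph and constructs the buffer; everything afterwards is deterministic in $G$. Section 4 proves Theorem 1.2, and Section 5 proves Theorem 1.1.

## 2. Notations

Throughout, $d$ exceeds a large absolute constant, $n$ is large in terms of $d$, and
$$k=d^{3/4},\qquad D=d+k,\qquad L=\frac{\ln n}{100\ln d},\qquad q\ge D+k .$$

A vertex is a *hub* if its degree in $G$ exceeds $D$, and is *low* otherwise. Low vertices have weight $h(v)=0$. A hub has weight $h(v)=\lceil 30\deg(v)/D\rceil$, so
$$30<30\deg(v)/D\le h(v)\le 31\deg(v)/D. \tag{1}$$
For a vertex set $S$, we write $h(S)$ and $\deg(S)$ for the sums over $S$, and call $S$ *connected* if $G[S]$ is. Paths are simple, and their length is their number of edges. The neighborhood of $v$ is $N(v)$, and $A_G$ is the adjacency matrix.

**Proper colorings.** A color is *available* at $v$ if no neighbor of $v$ has it. A partial coloring is *feasible* if it extends to a member of $\Omega$. A low vertex always has at least $q-D\ge k$ available colors. Hence, under any conditioning on other vertices,
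$$\Pr[\text{a given low vertex has a given color}]\le 1/k. \tag{2}$$

## 3. Random Graph Properties

### 3.1 Locality of random graphs

**Lemma 3.1.** *With probability $1-o_n(1)$, no set of at most $5L$ vertices spans more edges than it has vertices.*

*Proof.* The expected number of such sets is at most
$$\sum_{s\le5L}\binom ns\binom{\binom s2}{s+1}\Bigl(\frac dn\Bigr)^{s+1}\le\sum_{s\le 5L}\frac{eds}{2n}\Bigl(\frac{e^2d}2\Bigr)^s=O_d\Bigl(\frac{L^2d^{10L}}n\Bigr)=o_n(1),$$
because $d^{10L}=n^{1/10}$. ∎

### 3.2 Small weight of connected sets

**Lemma 3.2.** *With probability $1-o_n(1)$, every connected set $S$ satisfies $h(S)\le(|S|+L)/4$.*

We need a Chernoff bound, computed as in [LY26, Section 3].

**Lemma 3.3.** *Fix a vertex set $R$, a set $T$ of vertex pairs, and $M\ge D|R|$. Then*
$$\Pr[\deg(R)\ge M\mid T\subseteq E]\le\exp\bigl(|T|-M/(16\sqrt d)\bigr).$$

*Proof.* We have $\deg(R)\le2|T|+Y$, where $Y=\sum_{e\notin T}|e\cap R|\,\mathbf 1[e\in E]$. Put $\delta=k/D$ and $t=\frac12\ln(D/d)\le\frac12$. By convexity, $e^{tj}-1\le jk/(2d)$ for $j\in\{0,1,2\}$. Since $\sum_e|e\cap R|\le n|R|$, independence gives $\mathbb E e^{tY}\le e^{k|R|/2}\le e^{\delta M/2}$.

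By Markov's inequality, the probability is at most $\exp(|T|-(t-\delta/2)M)$. Finally, $t=-\frac12\ln(1-\delta)\ge\delta/2+\delta^2/4$ and $\delta\ge d^{-1/4}/2$. ∎

*Proof of Lemma 3.2.* Suppose a connected set $S$ of size $s$ violates the bound. By (1), its set $R$ of hubs has $\deg(R)\ge\max\{D|R|,\,D(s+L)/124\}$. Take a union bound over $S$, a spanning tree of $S$, and $R\subseteq S$. With $\kappa=\sqrt d/2000$, Lemma 3.3 bounds the probability by
$$\sum_{s\ge1}\binom ns s^{s-2}\Bigl(\frac dn\Bigr)^{s-1}2^s\,e^{s-\kappa(s+L)}\le ne^{-\kappa L}\sum_{s\ge1}\bigl(2e^2d\,e^{-\kappa}\bigr)^s .$$
This is at most $1/n$, since $\kappa\ge200\ln d$ for large $d$. ∎

### 3.3 Least eigenvalue on the low vertices

**Lemma 3.4.** *There is an absolute constant $C_0$ such that, with probability $1-o_n(1)$, every vector $x$ supported on low vertices satisfies $x^{\mathsf T}A_Gx\ge-C_0\sqrt d\,\|x\|_2^2$.*

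This follows from a special case of a theorem of Le, Levina, and Vershynin.

**Theorem 3.5 ([LLV17, Theorem 2.1]).** *There is an absolute constant $C$ such that the following holds with probability at least $1-1/n$. Choose any set of at most $10n/d$ vertices and delete all edges meeting it. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\|A'-\mathbb EA_G\|\le C(\sqrt d+\sqrt{d'})$.*

*Proof of Lemma 3.4.* Let $r=\lceil n/d\rceil$. By Lemma 3.3 with $T=\emptyset$, the probability that there are at least $r$ hubs is at most $(ed\,e^{-\sqrt d/16})^r=o_n(1)$. Apply Theorem 3.5 to the set of hubs, so that $d'\le2d$ and $x^{\mathsf T}A_Gx=x^{\mathsf T}A'x$. The matrix $\mathbb EA_G=\frac dn(\mathbf 1\mathbf 1^{\mathsf T}-I)$ has all eigenvalues at least $-1$, and the lemma follows. ∎

### 3.4 High-degree buffers

From now on, fix a graph $G$ satisfying the conclusions of Lemmas 3.1, 3.2, and 3.4. These do not involve $q$.

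Call a connected set $S$ *heavy* if $h(S)>|S|$. Let $W$ be the union of all heavy sets, and let $U=V\setminus W$. A hub together with any one neighbor is heavy, so $W$ contains all hubs and all their neighbors.

**Proposition 3.6.**

1. *Each component of $G[W]$ has at most one cycle, and each path in $G[W]$ has at most $4L$ vertices.*
2. *Each vertex of $U$ has at most two neighbors in $W$.*
3. *If a path in $G[W]$ of length $\ell\ge1$ ends at a neighbor of $U$, then its hubs have total degree at most $D\ell/10$.*

*Proof.* (1) Let $x,y$ lie in one component. Choose a shortest sequence of heavy sets $S_1,\dots,S_j$ with $x\in S_1$, $y\in S_j$, and each $S_i\cup S_{i+1}$ connected. By minimality only consecutive sets can meet, so every vertex lies in at most two of them. Their union $S$ is connected, and
$$2h(S)\ge\sum_ih(S_i)>\sum_i|S_i|\ge|S|.$$
Lemma 3.2 now gives $|S|<L$.

So in a breadth-first spanning tree of the component, every path to the root has fewer than $L$ vertices. Two non-tree edges, with the root paths of their endpoints, would contradict Lemma 3.1. Hence there is at most one non-tree edge. Every path therefore splits into at most two tree paths, each with at most $2L$ vertices.

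(2) Suppose $v\in U$ has neighbors in two components. These neighbors lie in disjoint heavy sets $S$ and $S'$. Weights are integers, so $h(S\cup S')\ge|S|+|S'|+2$. Thus $S\cup S'\cup\{v\}$ is heavy, contradicting $v\in U$. If $v$ had three neighbors in one component, then $v$ and their root paths would contradict Lemma 3.1.

(3) The path $P$ and the adjacent vertex of $U$ form a connected set that is not heavy. So $h(P)\le\ell+2\le3\ell$, and (1) gives the claim. ∎

Call a vertex set *closed* if it contains all neighbors of each of its hubs. Both $V$ and $W$ are closed, and so is any union of closed sets.

**Lemma 3.7.** *Every path in $G[W]$ lies in a closed subset of $W$ with at most $DL$ vertices.*

*Proof.* Starting from the path, keep adding hubs adjacent to the current set until none is left. The result $S$ is connected, and $|S|\le4L+h(S)/30$ by (1). Lemma 3.2 then gives $h(S)\le2L$, so $|S|\le5L$. Now add all neighbors of the hubs of $S$. This adds no hub, so the new set is closed. It lies in $W$ and has at most $5L+Dh(S)/30\le DL$ vertices. ∎

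Finally, we order $W$. Run depth-first search on each component of $G[W]$ in turn, starting on its cycle if it has one. Let $x_1,\dots,x_m$ be the vertices in order of discovery.

## 4. Variance Bound for Random Graph Colorings

We prove Theorem 1.2 by bounding martingale increments with a coupling, in the manner of [CCKR07].

### 4.1 Disagreements in the buffer

For $x\in W$, let $W_x$ be the set of vertices that come after $x$ in its component. Let $\mathcal P_x$ be the set of paths $P=(t_0,\dots,t_\ell)$ with $t_0=x$, $\ell\ge1$, and $t_1,\dots,t_\ell\in W_x$. Write $\operatorname{end}(P)=t_\ell$, and let $\operatorname{low}(P)$ count the low vertices among $t_1,\dots,t_\ell$.

The vertices of the component up to and including $x$ form a connected set containing the starting vertex. As the component has at most one cycle, we get two facts.

- **(O1)** $G[W_x]$ is a forest, and each of its vertices has at most two neighbors in $W\setminus W_x$.
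- **(O2)** For each $u$ and $\ell$, at most two paths of length $\ell$ in $\bigcup_x\mathcal P_x$ end at $u$.

For (O2), note that such a path, read backwards, extends to a path from $u$ to the starting vertex. There are at most two of those.

The next lemma uses the familiar device of changing a boundary condition one edge at a time [GMP05].

**Lemma 4.1.** *Fix a feasible coloring of $U$ and of the vertices before $x$, and two colors $a,b$ that are feasible at $x$ given it. The conditional laws with $x$ colored $a$ and $b$ have a coupling $(X,X')$ that agrees outside $W_x\cup\{x\}$ and satisfies*
$$\Pr[X_u\ne X'_u]\le\sum_{P\in\mathcal P_x:\ \operatorname{end}(P)=u}k^{-\operatorname{low}(P)}\qquad(u\in W_x).$$

*Proof.* The other components of $G[W]$ are independent of the color of $x$, so we color them identically. On the forest $W_x$, each edge leaving $W_x$ forbids one color at its inner endpoint. Change the color forbidden by the edges at $x$ from $a$ to $b$, one edge at a time. Every intermediate instance can be colored greedily down each tree: a low vertex has at most $D$ constraints, and by (O1) a hub has at most two besides its parent. By composing couplings, it suffices to treat the change at one edge $xt_1$.

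Root the tree containing $t_1$ at $t_1$, and color both copies from the root down. Color the other trees identically, and likewise the subtree below any vertex where the copies agree.

Suppose the edge above a vertex $t$ forbids different colors $a'$ and $b'$ in the two copies. Let $p$ be the law of the color of $t$ in its subtree when that edge is ignored. The two laws at $t$ are $p(\cdot\mid\ne a')$ and $p(\cdot\mid\ne b')$. Say $p(a')\ge p(b')$. Then the first law is at least the second at every color except $a'$, so their total variation distance is $p(a'\mid\ne b')$. If $t$ is low, this is at most $1/k$, for the same reason as (2).

Couple optimally at every vertex. A disagreement then reaches $u$ with probability at most $k^{-\operatorname{low}(P)}$, where $P$ is $x$ followed by the tree path from $t_1$ to $u$. ∎

### 4.2 Revealing the buffer

*Proof of Theorem 1.2.* Let $g=\sum y_{v,c}F_{v,c}$. For $u\in W$, put
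$$z_u(c)=\sum_{v\in N(u)\cap U}|y_{v,c}|,\qquad z_u=\Bigl(\sum_cz_u(c)^2\Bigr)^{1/2}.$$
If $z_u\ne0$, then $u$ has a neighbor in $U$ and so is low. Cauchy–Schwarz and Proposition 3.6(2) give
$$\sum_{u\in W}z_u^2\le2D\sum_{v,c}y_{v,c}^2. \tag{3}$$
The indicator $F_{v,c}$ can differ between two colorings only if some neighbor of $v$ in $W$ has color $c$ in exactly one of them. Hence
$$|g(X)-g(X')|\le\sum_{u\in W:\,X_u\ne X'_u}\bigl(z_u(X_u)+z_u(X'_u)\bigr).$$

Reveal the colors of $x_1,\dots,x_m$ in order. Condition on the colors before $x$, and let $\varphi(a)$ be the conditional mean of $g$ when $x$ has color $a$. By Lemma 4.1,
$$|\varphi(a)-\varphi(b)|\le z_x(a)+z_x(b)+2s_x,\qquad\text{where}\quad s_x=\sum_{P\in\mathcal P_x}k^{-\operatorname{low}(P)}z_{\operatorname{end}(P)}.$$
Draw $a$ and $b$ independently from the conditional law at $x$. By (2), $\mathbb E\,z_x(a)^2\le z_x^2/k$. So the martingale increment at $x$ has conditional variance $\frac12\mathbb E(\varphi(a)-\varphi(b))^2\le3z_x^2/k+6s_x^2$. Summing over $x$ gives
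$$\operatorname{Var}_{\mu^\tau}(g)\le\sum_{x\in W}\bigl(3z_x^2/k+6s_x^2\bigr). \tag{4}$$

It remains to bound $s_x$. For $P=(t_0,\dots,t_\ell)$, let $r(P)=\prod_{i<\ell}2\deg(t_i)$. Simple random walk from $x$ follows $P$ with probability $2^\ell/r(P)$, so $\sum_{P\in\mathcal P_x}1/r(P)\le\sum_{\ell\ge1}2^{-\ell}=1$.

If $z_{\operatorname{end}(P)}\ne0$, then Proposition 3.6(3) gives $\operatorname{low}(P)\ge0.9\ell$ and $\sum_{i<\ell}\deg(t_i)\le1.1D\ell$. By the AM–GM inequality,
$$r(P)\,k^{-2\operatorname{low}(P)}\le\theta^\ell,\qquad\text{where}\quad\theta=2.2Dk^{-1.8}=O(d^{-0.35}).$$
Cauchy–Schwarz with the weights $1/r(P)$, followed by (O2), now gives
$$\sum_{x\in W}s_x^2\le\sum_{x\in W}\sum_{P\in\mathcal P_x}r(P)\,k^{-2\operatorname{low}(P)}z_{\operatorname{end}(P)}^2\le2\sum_{\ell\ge1}\theta^\ell\sum_{u\in W}z_u^2\le4\theta\sum_{u\in W}z_u^2 .$$
With (3) and (4), the variance is at most $2D(3/k+24\theta)\sum y_{v,c}^2$. The coefficient is $O(d^{0.65})$, which is below $d^{2/3}$ for large $d$. ∎

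## 5. Rapid Mixing of Glauber Dynamics

### 5.1 Preliminaries

We begin with a standard recoloring lemma; see [DFFV06].

**Lemma 5.1.** *Let $B$ be closed. Every proper coloring of $G-B$ extends to $G$, and any two extensions are joined by proper single-vertex recolorings in $B$. In particular, $\Omega$ is nonempty and connected under such recolorings.*

*Proof.* Add the vertices of $B$ to $G-B$ one at a time: first the hubs, in the order of Section 3.4, and then the low vertices. When a vertex $x$ is added, at most $q-2$ of its neighbors are present. Indeed, a low vertex has at most $D$ neighbors, while a hub has none outside $B$ and at most two earlier ones by (O1). So $x$ always has two available colors, and the coloring extends.

Any recoloring sequence of the graph without $x$ lifts to the graph with $x$. Whenever a neighbor is about to take the color of $x$, first move $x$ to another available color. At the end, give $x$ its target color. Induction proves connectivity. ∎

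Norms and inner products of functions are those of $L^2(\mu)$. Let $\sigma^{v,c}$ be $\sigma$ with $v$ recolored $c$. Put $\nabla_{v,c}f(\sigma)=f(\sigma^{v,c})-f(\sigma)$ if $c$ is available at $v$, and $\nabla_{v,c}f(\sigma)=0$ otherwise. For $S\subseteq V$, define
$$\mathcal L_Sf=-\sum_{v\in S}\sum_c\nabla_{v,c}f,\qquad\mathcal E_S(f)=\langle f,\mathcal L_Sf\rangle=\frac12\,\mathbb E\sum_{v\in S}\sum_c(\nabla_{v,c}f)^2 .$$
The operator $\mathcal L_S$ is self-adjoint and positive semidefinite.

Let $K_v$ be conditional expectation given all colors except that of $v$, so that $P_{\rm GD}=\frac1n\sum_vK_v$. Let $a_v$ be the number of available colors at $v$, which does not depend on the color of $v$. Then
$$\mathcal L_vf=a_v(f-K_vf),\qquad\mathcal E_v(f)=\mathbb E\bigl[a_v(f-K_vf)^2\bigr]. \tag{5}$$
Finally, $\Pi$ denotes conditional expectation given the colors on $U$.

### 5.2 Buffered marginals

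The first lemma is Haqi's inequality [Haq26], applied to the vertices of $U$. We include its proof.

**Lemma 5.2.** *Every $f:\Omega\to\mathbb R$ satisfies $\|\mathcal L_Uf\|^2\ge(k-2C_0\sqrt d)\,\mathcal E_U(f)$.*

*Proof.* Expand
$$\|\mathcal L_Uf\|^2=\sum_{v\in U}\|\mathcal L_vf\|^2+\mathbb E\sum_{\substack{u,v\in U\\u\ne v}}\sum_{b,c}\nabla_{u,b}f\,\nabla_{v,c}f .$$
By (5), the first sum is at least $k\,\mathcal E_U(f)$.

In the second sum, consider the terms with $u,v$ adjacent and $b=c$. They total $\mathbb E\sum_c\omega_c^{\mathsf T}A_G\,\omega_c$, where $\omega_c$ is the vector $(\nabla_{v,c}f)_{v\in U}$, extended by zero. By Lemma 3.4, this is at least $-2C_0\sqrt d\,\mathcal E_U(f)$.

In every other nonzero term, the two recolorings can also be made together. They span a square of four equally likely proper colorings, on which $f$ takes values $f_{00},f_{10},f_{01},f_{11}$. For a fixed ordered pair $(u,v)$, each corner of the square contributes one term, and the four terms sum to $(f_{00}-f_{10}-f_{01}+f_{11})^2\ge0$. ∎

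**Proposition 5.3.** *If $f$ depends only on the colors on $U$, then $\operatorname{Var}_\mu(f)\le\mathcal E_U(f)$.*

*Proof.* Fix a proper coloring $\tau$ of $G[U]$; all such colorings are feasible by Lemma 5.1. Put $y_{v,c}=f(\tau^{v,c})-f(\tau)$ if $\tau^{v,c}$ is proper on $G[U]$, and $y_{v,c}=0$ otherwise. On the extensions of $\tau$,
$$\nabla_{v,c}f=y_{v,c}F_{v,c}\qquad(v\in U).$$
The vertex $v$ has at most two neighbors in $W$, and they are low. So (2) gives $\mathbb E_{\mu^\tau}F_{v,c}\ge1-2/k\ge1/2$. By Theorem 1.2,
$$\operatorname{Var}_{\mu^\tau}(\mathcal L_Uf)\le d^{2/3}\sum_{v,c}y_{v,c}^2\le2d^{2/3}\,\mathbb E_{\mu^\tau}\sum_{v\in U}\sum_c(\nabla_{v,c}f)^2 .$$
Average over $\tau$ and apply Lemma 5.2. For large $d$,
$$\|\Pi\mathcal L_Uf\|^2=\|\mathcal L_Uf\|^2-\mathbb E_\tau\operatorname{Var}_{\mu^\tau}(\mathcal L_Uf)\ge\bigl(k-2C_0\sqrt d-4d^{2/3}\bigr)\mathcal E_U(f)\ge\mathcal E_U(f).$$

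On the space of functions of the colors on $U$, the operator $\Pi\mathcal L_U$ is self-adjoint with quadratic form $\mathcal E_U$. The last display shows that its eigenvalues $\lambda\ge0$ satisfy $\lambda^2\ge\lambda$, so each is $0$ or at least $1$. A function in its kernel is unchanged by every recoloring, hence constant by Lemma 5.1. The proposition follows. ∎

### 5.3 Canonical paths in the buffer

The next bound adapts the cut-width argument of [BKMP05], which uses the path encoding of [JS89], to hard constraints.

**Proposition 5.4.** *Every $f:\Omega\to\mathbb R$ satisfies $\|f-\Pi f\|^2\le n^{2+d\ln q}\,\mathcal E_W(f)$.*

*Proof.* Let $P_i$ be the path in the depth-first forest from the root of its tree to $x_i$. The search leaves a vertex only after discovering all its neighbors in $W$. So every edge from $\{x_1,\dots,x_i\}$ to $\{x_{i+1},\dots,x_m\}$ has its earlier endpoint on $P_i$. By Lemma 3.7, choose a closed set $B_i$ with $P_i\subseteq B_i\subseteq W$ and $|B_i|\le w:=DL$. Put $B_0=\emptyset$.

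Fix a feasible coloring $\tau$ of $U$. Let $\Omega^\tau$ be its set of extensions, and let $Z=|\Omega^\tau|$. Given $\sigma,\sigma'\in\Omega^\tau$, color $\{x_1,\dots,x_i\}\setminus B_i$ as in $\sigma'$, and color all other vertices outside $B_i$ as in $\sigma$. This is proper on $G-B_i$, so by Lemma 5.1 it extends to some $\xi_i(\sigma,\sigma')\in\Omega^\tau$. We take $\xi_0=\sigma$ and $\xi_m=\sigma'$.

The colorings $\xi_{i-1}$ and $\xi_i$ agree outside the closed set $B_{i-1}\cup B_i$. By Lemma 5.1 they are joined by recolorings in this set, and a shortest such sequence has at most $q^{2w}$ steps. Call it *stage $i$*. The stages together lead from $\sigma$ to $\sigma'$ in at most $nq^{2w}$ steps.

Suppose stage $i$ visits a given coloring $\zeta$. Then $\xi_i(\sigma,\sigma')$ agrees with $\zeta$ outside $B_{i-1}\cup B_i$. The pair $(\sigma,\sigma')$ can therefore be recovered from

- the colors of $\xi_i(\sigma,\sigma')$ on $B_{i-1}\cup B_i$,
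- the complementary coloring $\xi_i(\sigma',\sigma)\in\Omega^\tau$, and
- the colors of $\sigma$ and $\sigma'$ on $B_i$.

So at most $Zq^{4w}$ pairs visit $\zeta$ in stage $i$, and each directed recoloring step is used at most $nZq^{4w}$ times in all. Cauchy–Schwarz along each path gives
$$\operatorname{Var}_{\mu^\tau}(f)=\frac1{2Z^2}\sum_{\sigma,\sigma'}\bigl(f(\sigma)-f(\sigma')\bigr)^2\le\frac{n^2q^{6w}}{2Z}\sum_{\zeta\in\Omega^\tau}\sum_{v\in W}\sum_c\bigl(\nabla_{v,c}f(\zeta)\bigr)^2 .$$
Average over $\tau$, and note that $q^{6DL}\le n^{d\ln q}$. ∎

### 5.4 Return to the original chain

*Proof of Theorem 1.1.* The three properties assumed of $G$ hold together with probability $1-o_n(1)$, and $\Omega\ne\emptyset$ by Lemma 5.1. By (5), $\mathcal E_U(g)\le qn\|g\|^2$ for every $g$. Hence Proposition 5.3 gives, for every $f$,
$$\operatorname{Var}_\mu(\Pi f)\le\mathcal E_U(\Pi f)\le2\mathcal E_U(f)+2\mathcal E_U(f-\Pi f)\le2\mathcal E_U(f)+2qn\|f-\Pi f\|^2 .$$
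Adding $\|f-\Pi f\|^2$ and applying Proposition 5.4 and then (5), we obtain
$$\operatorname{Var}_\mu(f)\le3qn^{3+d\ln q}\,\mathcal E_V(f)\le3q^2n^{4+d\ln q}\,\langle f,(I-P_{\rm GD})f\rangle .$$

The kernel $P_{\rm GD}$ is an average of orthogonal projections, so its eigenvalues are nonnegative. Its relaxation time therefore satisfies $t_{\rm rel}\le3q^2n^{4+d\ln q}$. The standard bound for reversible chains [LP17, Theorem 12.4] gives
$$t_{\rm mix}(\varepsilon)\le\bigl\lceil t_{\rm rel}\ln(|\Omega|/\varepsilon)\bigr\rceil\le n^{2d\ln q}\bigl(1+\ln(1/\varepsilon)\bigr),$$
where we used $|\Omega|\le q^n$, $q\le n^{\ln q}$, and that $d$ is large. ∎
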